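# Proper Cohomology of Curved Orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sati and Schreiber identified their tangentially twisted proper orbifold cohomology in two limiting cases: on manifolds, and on flat orbifolds with 0-truncated coefficients. We identify it on all finite-dimensional orbifolds, for all smooth ∞-stacks of coefficients. The cocycle space is the shape of the stack of equivariant maps out of the frame bundle, provided the structure ∞-group is *rigid*. Lie groups and the String and Fivebrane groups are rigid, and rigidity is also necessary. The proof rests on a descent theorem for concordance, which gives an Oka principle for arbitrary orbifolds and arbitrary singular-smooth coefficients. As an application, the J-twisted Cohomotopy of a compact orbifold splits, unstably, as a product over its strata.

## 1 Introduction

### 1.1 Motivation

**Proper orbifold cohomology.** In [SS20], a smooth stack $\mathcal X$ is promoted to an orbi-singular object ${\prec}\mathcal X$, which records the mapping stacks $\mathbf{Maps}(\mathbf BK,\mathcal X)$ for all finite groups $K$. Let $\tau:\mathcal X\to\mathbf BG$ be a $G$-structure and $A$ a $G$-action. The tangentially twisted proper orbifold cohomology $H^\tau(\mathcal X;A)$ consists of homotopy classes of maps
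$${\prec}\mathcal X\longrightarrow{\textstyle\int}{\prec}(A/\!\!/G)\qquad\text{over }{\textstyle\int}{\prec}\mathbf BG,$$
where $\int$ denotes shape.

**The two known cases.** The main theorem on this theory [SS20, Thm. 5.16] states:

**(i)** If $\tau$ is flat and $A$ is 0-truncated, then $H^\tau(\mathcal X;A)$ is the proper equivariant cohomology of the flat frame bundle, for the discrete group $\flat G$.

**(ii)** If $\mathcal X$ has no singularities, then it is ordinary twisted cohomology.

**The open problem** is to identify the theory when curvature and singularities are both present. Neither case applies, for instance, to the teardrop. Cocycles are glued from local data by a limit, while shape is a colimit, so the task is to commute the two.

### 1.2 Results

Orbifolds here are finite-dimensional. They may be non-compact or ineffective, and need not be global quotients.

**The proper Oka principle.** Concordance preserves descent for every ∞-sheaf on orbifolds, relative to any base stack (Theorem 4.4). Consequently (Theorem 4.6), for every orbifold $\mathcal X$ and every singular-smooth ∞-groupoid $\mathcal A$,
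$${\textstyle\int}\,\mathbf{Maps}({\prec}\mathcal X,\mathcal A)\;\simeq\;\mathbf{Maps}({\prec}\mathcal X,{\textstyle\int}\mathcal A).\tag{1}$$

**Cohomology of curved singular spaces.** Call a smooth ∞-group $G$ *rigid* if every $G$-bundle on an orbifold is locally flat (Def. 5.1). Let $P$ be the $G$-bundle classified by a twist $\tau$; for a $G$-structure this is the $G$-frame bundle. Our **main Theorem 5.4** says that the natural map
$$\pi_0\,\mathrm{Shp}\,\mathbf{Maps}(P,A)^G\longrightarrow H^\tau(\mathcal X;A)\tag{2}$$
is bijective for all $\mathcal X$, $\tau$ and $A$ **if and only if** $G$ is rigid. It is then induced by an equivalence of cocycle spaces. No flatness of $\tau$ and no truncation of $A$ or $G$ is assumed.

For rigid $G$ we also recover case (i), for all $A$ (Cor. 5.5). Some hypothesis on $G$ is needed there too: as literally stated, case (i) has a counterexample (Example 5.6).

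**Principal ∞-bundles.** For rigid $G$, the object $\int{\prec}\mathbf BG$ classifies $G$-principal ∞-bundles on every orbifold up to equivalence (Cor. 5.7).

**J-twisted orbifold Cohomotopy.** For compact $\mathcal X$, the cocycle space of J-twisted Cohomotopy is the product of the compactly supported J-twisted cocycle spaces of the strata (Theorem 5.10). In top degree,
$$\pi^\tau(\mathcal X)\;\cong\;\mathbb Z^a\times\{0,1\}^b,\tag{3}$$
where $a$ counts the strata of positive dimension and $b$ those of dimension zero.

**Other approaches.**

- For manifolds, the Oka principle is due to Berwick-Evans, Boavida de Brito and Pavlov [BBP24], after Madsen and Weiss [MW07]. There are versions for topological spaces [Pa22] and infinite-dimensional manifolds [Cl23]. We follow their strategy of proving descent through a fibration property, which goes back to Dold [Do63], but do not use their theorems.
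- The orbi-smooth Oka principle and bundle classification of [SS21] concern good orbifolds with resolvable singularities and structure groups of truncated shape. Under those hypotheses they reduce further to Borel cohomology, which we do not claim.
- Clough, Cnossen and Linskens [CCL24], following [GH07] and [Re14], identify homotopy-invariant sheaves on separated stacks with global spaces. Their explicit formula for homotopy localization is for presheaves. We show that it preserves sheaves (Remark 4.7).
- For Lie groups and topological coefficients, (2) is to be expected from [GH07] and [Re14], and we claim no novelty for that special case. The theory of [SS20] is developed further, also for topological orbifolds, in [SS26]. Our comparisons and numbering refer to the 2020 arXiv text.
- Rigidity is an ∞-group form of equivariant local triviality [Bi73][LU14].
- Splitting by orbit type goes back to Hauschild [Ha77]. Counterparts of (3) for linear actions and flat toroidal orbifolds are in [Ba15] and [SS19]. A stable Pontryagin–Thom theory of orbifolds is in [Par20].

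## 2 Preliminaries

**Smooth cohesion.** Let $\mathbf H$ be the ∞-topos of ∞-sheaves on smooth manifolds, or equivalently on the *charts* $\mathbb R^k$. A *plot* of an object is a map into it from a chart. An object without points is empty, since every chart has a point. We write $\flat Y\to Y$ for the universal map from a discrete object. We use the following facts ([SS20, Prop. 3.4, Ex. 3.18], [Cl23]).

**(S1)** The functor $\mathrm{Shp}:\mathbf H\to\mathrm{Groupoids}_\infty$ is the colimit over all charts. It is left adjoint to the inclusion of discrete objects and preserves finite products. Hence it inverts smooth homotopy equivalences.

**(S2)** $\mathrm{Shp}$ preserves the fiber sequence $A\to A/\!\!/G\to\mathbf BG$ of any ∞-action.

**(S3)** For a topological space $Y$, let $Y^c\in\mathbf H$ be the sheaf of continuous maps to $Y$. Then $\mathrm{Shp}\,Y^c$ is the weak homotopy type of $Y$. For a manifold $M$, the map $M\to M^c$ is a shape equivalence.

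**Singular cohesion** [SS20, §3.2]. Let $\mathrm{Sing}$ be the $(2,1)$-category of the groupoids $\mathbf BK$ with $K$ finite, and put $\mathbf H^\prec:=\mathrm{Fun}(\mathrm{Sing}^{\rm op},\mathbf H)$. The shape modality $\int$ acts objectwise. The functor
$${\prec}:\mathbf H\to\mathbf H^\prec,\qquad({\prec}A)(K):=\mathbf{Maps}(\mathbf BK,A)$$
is fully faithful and preserves limits. For a chart $T$, the Yoneda lemma reads
$$\mathbf H^\prec\big({\prec}(\mathbf BK\times T),\mathcal A\big)\simeq\mathcal A(K)(T).\tag{4}$$
Put $\Pi A:=\mathrm{Shp}\,{\prec}A\in\mathrm{PSh}(\mathrm{Sing})$. Then $\Pi$ inverts smooth homotopy equivalences, and $\Pi\mathbf BK$ is the presheaf represented by $\mathbf BK$.

**Definition 2.1** (Orbifolds). An *orbifold* is a stack $\mathcal X\in\mathbf H$ with Hausdorff, second countable coarse space $|\mathcal X|$, covered by open substacks $V/\!\!/K$. Here $V$ is a finite-dimensional real representation of a finite group $K$.

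Open substacks correspond to open subsets of $|\mathcal X|$, and smooth partitions of unity exist.

**Lemma 2.2** (Orbi-singularization preserves open covers). *For an open cover $\{U_i\}$ of an orbifold $\mathcal X$, the object ${\prec}\mathcal X$ is the colimit of the simplicial object $\bigsqcup{\prec}(U_{i_0}\cap\dots\cap U_{i_\bullet})$.*

*Proof.* A map $T\times\mathbf BK\to\mathcal X$ induces a continuous map $T\to|\mathcal X|$, so locally on $T$ it factors through some $U_i$. Thus $\bigsqcup{\prec}U_i\to{\prec}\mathcal X$ is an effective epimorphism. Its nerve is the stated object, since ${\prec}$ preserves pullbacks. ∎

**Definition 2.3** (Intrinsic and geometric cocycles). Let $G$ be an ∞-group in $\mathbf H$ acting on $A$, and let $\tau:\mathcal X\to\mathbf BG$ have fiber $P$.

**(i)** The *intrinsic cocycle space* is
$$\mathcal H^\tau(\mathcal X;A):=\mathbf H^\prec_{/\int\prec\mathbf BG}\big({\prec}\mathcal X,{\textstyle\int}{\prec}(A/\!\!/G)\big)\simeq\mathrm{PSh}(\mathrm{Sing})_{/\Pi\mathbf BG}\big(\Pi\mathcal X,\Pi(A/\!\!/G)\big).$$
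We put $H^\tau:=\pi_0\mathcal H^\tau$. For a $G$-structure $\tau$ this is [SS20, Def. 5.15].

**(ii)** The *stack of geometric cocycles* is
$$\mathbf{Maps}(P,A)^G:=\mathrm{fib}_\tau\big(\mathbf{Maps}(\mathcal X,A/\!\!/G)\to\mathbf{Maps}(\mathcal X,\mathbf BG)\big).$$
For a twist $\varphi:\mathbf BK\to\mathbf BG$ we denote it by $A^\varphi$. If $A$ is 0-truncated, this is the ordinary $K$-fixed subsheaf.

**Remark 2.4** (Jets and super-geometry). In [SS20], frame bundles are constructed over sites of infinitesimally thickened or super charts. Restriction to ordinary charts preserves limits, colimits and shape. It therefore leaves $\Pi$ and $\mathcal H^\tau$ unchanged, and we may work in $\mathbf H$.

## 3 Shape and limits

**Shape fibrations.** Call $E\to B$ in $\mathbf H$ a *shape fibration* if, for every plot $T\to B$ and every point $t\in T$, the inclusion $E_t\to E_T:=T\times_BE$ is a shape equivalence. The following standard use of descent is as in [Re98].

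**Lemma 3.1** (Base change). *$\mathrm{Shp}$ preserves every pullback of a shape fibration.*

*Proof.* The object $B$ is the colimit of its plots $T$, so $E$ is the colimit of the $E_T$. By two-out-of-three, each map of plots induces an equivalence $\mathrm{Shp}\,E_{T'}\to\mathrm{Shp}\,E_T$. So the transformation $\mathrm{Shp}\,E_T\to\mathrm{Shp}\,T\simeq*$ is Cartesian. By descent [Lu09, 6.1.3.9], $\mathrm{Shp}\,E_T$ is the fiber of $\mathrm{Shp}\,E\to\mathrm{Shp}\,B$ over the point given by $T$.

Any pullback $E'\to B'$ is again a shape fibration, so its fibers have the same description. Every component of $\mathrm{Shp}\,B'$ is reached by a plot. Hence the square of shapes induces equivalences on all fibers, and is Cartesian. ∎

**Paths with sitting instants.** Put $J_0:=(-\infty,0)$ and $J_1:=(1,\infty)$. Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=i$ on $J_i$, and put $r:=3\chi-1$.

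**Definition 3.2** (Path stack). Let $I$ be the pushout of $*\sqcup*\leftarrow J_0\sqcup J_1\hookrightarrow\mathbb R$. It is a sheaf of sets, being a pushout along a monomorphism. Put $\mathrm{Path}(B):=\mathbf{Maps}(I,B)$, with endpoint evaluation $\mathrm{ev}:\mathrm{Path}(B)\to B\times B$.

We need three operations. They come from maps of sheaves of sets, so they are natural in $B$.

**(a) Reparametrization.** Smooth maps $f,g:\mathbb R\to\mathbb R$ preserving $J_0$ and $J_1$ induce self-maps of $I$. These are homotopic relative to the endpoints via $(1-\chi(s))f+\chi(s)g$. In particular $\mathrm{id}_I$ is homotopic to $r$, which factors as $I\to\mathbb R\to I$. So $I$ is smoothly contractible, and the inclusion $B\to\mathrm{Path}(B)$ of constant paths is a shape equivalence.

**(b) Segments.** Points $t,t'$ of a chart $T$ give a path $[t,t']:=(1-\chi)t+\chi t'$. This defines a map $T\times T\to\mathrm{Path}(T)$.

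**(c) Concatenation.** Map the open sets $(-\infty,\frac25)$, $(\frac15,\frac45)$, $(\frac35,\infty)$ to three copies of $I$, glued end to end, by $5x$, $5x-2$, $5x-4$. These maps agree on overlaps and give $I\to I\vee I\vee I$. This defines a concatenation $\alpha*\gamma*\beta$ of composable paths. For constant $\alpha$ and $\beta$ it is reparametrization of $\gamma$ by $5x-2$.

**Proposition 3.3** (Path fibration). *For every $B\in\mathbf H$, the map $\mathrm{ev}$ is a shape fibration.*

*Proof.* Let $(b_0,b_1):T\to B\times B$ be a plot, and take the given point to be $0\in T$. Put $E:=T\times_{B\times B}\mathrm{Path}(B)$. Operations (b) and (c) give a map
$$\Theta:\mathbb R\times E\to E,\qquad\Theta_u(t,\gamma):=\big(ut,\ b_0[ut,t]*\gamma*b_1[t,ut]\big).$$
By (a) and (c), $\Theta_1$ is homotopic to the identity over $T$.

The map $E_0\to E$ is a monomorphism, being a pullback of $\{0\}\to T$. So factoring through $E_0$ is a property, and it can be checked in $T$. Both homotopies preserve $E_0$, and $\Theta_0$ factors through $E_0$. Hence $\Theta_0$ is a smooth homotopy inverse of $E_0\to E$. ∎

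**Proposition 3.4** (Shape preserves products; cf. [BBP24]). *$\mathrm{Shp}$ preserves all small products.*

*Proof.* By (S1), $\pi_0\mathrm{Shp}\,Y$ is the quotient of $\pi_0Y(*)$ by the equivalence relation generated by lying on a common plot. By (b), two points lie on a common plot exactly when they are the endpoints of a path $I\to Y$. By (c), this is already an equivalence relation. Since $\mathrm{Path}$ preserves products, so does $\pi_0\mathrm{Shp}$.

For pointed $(Y,y)$, let $LY$ be the fiber of $\mathrm{ev}$ over $(y,y)$. Lemma 3.1, Prop. 3.3 and (a) give a natural equivalence $\mathrm{Shp}\,LY\simeq\Omega\,\mathrm{Shp}\,Y$. Hence $\pi_n(\mathrm{Shp}\,Y,y)\cong\pi_0\mathrm{Shp}\,L^nY$. As $L$ preserves products, the claim follows. ∎

## 4 Orbifold geometry

### 4.1 Descent for concordance

Fix $\mathcal B\in\mathbf H$. A *sheaf over $\mathcal B$* is a presheaf of ∞-groupoids on the orbifolds $\mathcal Y\to\mathcal B$ that has Čech descent for open covers.

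**Definition 4.1** (Concordance). For a sheaf $F$ over $\mathcal B$, define $\mathbf F(\mathcal Y)\in\mathbf H$ by $M\mapsto F(\mathcal Y\times M)$, and put
$$\mathrm{Conc}F(\mathcal Y):=\mathrm{Shp}\,\mathbf F(\mathcal Y).$$

Since $\mathbf F(\mathcal Y\times\mathbb R)\simeq\mathbf{Maps}(\mathbb R,\mathbf F(\mathcal Y))$, the presheaf $\mathrm{Conc}F$ inverts smooth homotopy equivalences over $\mathcal B$. Call $F$ *homotopy invariant* if it inverts all projections $\mathcal Y\times\mathbb R\to\mathcal Y$. In that case $\mathbf F(\mathcal Y)$ is discrete and $F\simeq\mathrm{Conc}F$.

**Lemma 4.2** (Mayer–Vietoris). *If $\mathcal X=U_0\cup U_1$ is an open cover with intersection $U_{01}$, then*
$$\mathrm{Conc}F(\mathcal X)\xrightarrow{\ \simeq\ }\mathrm{Conc}F(U_0)\times_{\mathrm{Conc}F(U_{01})}\mathrm{Conc}F(U_1).$$

*Proof.* Let $\mathcal O$ be the site of open substacks of the products $\mathcal X\times M$, with maps over $\mathcal X$ and open covers. It is an ordinary subcanonical site with terminal object $\mathcal X$, and $F$ restricts to a sheaf on it. For $Z\in\mathrm{Sh}_\infty(\mathcal O)$, put $\mathbf F(Z)(M):=\mathrm{Hom}(Z\times M,F)$, where $M$ stands for $\mathcal X\times M$. This extends $\mathbf F$. It sends colimits to limits and smooth homotopies to smooth homotopies.

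Consider the open substacks
$$\partial C:=(U_0\times J_0)\sqcup(U_1\times J_1)\quad\subset\quad C:=\partial C\cup(U_{01}\times\mathbb R)\quad\subset\quad\mathcal X\times\mathbb R.$$
Form the double mapping cylinder in $\mathrm{Sh}_\infty(\mathcal O)$:
$$\mathrm{Cyl}:=C\sqcup_{\partial C}(U_0\sqcup U_1)\;\simeq\;(U_{01}\times\mathbb R)\sqcup_{U_{01}\times(J_0\sqcup J_1)}(U_0\sqcup U_1).$$
It is a sheaf of sets and a quotient of $C$. With $B:=\mathbf F(U_{01})$, the second description gives
$$\mathbf F(\mathrm{Cyl})\simeq\big(\mathbf F(U_0)\times\mathbf F(U_1)\big)\times_{B\times B}\mathrm{Path}(B).\tag{5}$$

We claim that $p:\mathrm{Cyl}\to\mathcal X$ is a smooth homotopy equivalence. The fibers of $C\to\mathcal X$ are $J_0$, $\mathbb R$ or $J_1$, hence convex. Let $(\psi_0,\psi_1)$ be a partition of unity subordinate to the cover. The graph of $\lambda:=3\psi_1-1$ lies in $C$ and gives a section $\sigma$ of $p$. Consider the maps $C\times\mathbb R\to C$ given by
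$$\begin{aligned}h(x,t,s)&:=\big(x,\ (1-\chi(s))\,t+\chi(s)\,r(t)\big),\\ h'(x,t,s)&:=\big(x,\ (1-\chi(s))\,r(t)+\chi(s)\,\lambda(x)\big).\end{aligned}$$
The first preserves each $U_i\times J_i$. The second is independent of $t$ on each $U_i\times J_i$. So both descend to $\mathrm{Cyl}$, and together they connect the identity to $\sigma p$. This proves the claim.

Thus $p^*:\mathbf F(\mathcal X)\to\mathbf F(\mathrm{Cyl})$ is a shape equivalence. Under (5) it is the inclusion of constant paths. By Prop. 3.3 and Lemma 3.1, $\mathrm{Shp}$ preserves the pullback (5). By (a), $\mathrm{Shp}(\mathrm{ev})$ is the diagonal of $\mathrm{Shp}\,B$. The lemma follows. ∎

Call a presheaf on a topological space *excisive* if it sends binary unions to pullbacks and countable disjoint unions to products. The next argument is Bredon's [Br93, §V.9].

**Lemma 4.3** (Local-to-global). *Let $X$ be locally compact, second countable and Hausdorff. Suppose a map of excisive presheaves on $X$ is an equivalence on a basis closed under binary intersections. Then it is an equivalence.*

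*Proof.* By induction, it is an equivalence on finite unions of basis sets. Given an open set $O$, choose a proper map $f:O\to[0,\infty)$. By compactness there are finite unions $O_n$ of basis sets with
$$f^{-1}[n,n+1]\subset O_n\subset f^{-1}\big(n-\tfrac12,n+\tfrac32\big).$$
The sets $\bigcup O_{2n}$, $\bigcup O_{2n+1}$ and their intersection $\bigcup(O_n\cap O_{n+1})$ are disjoint unions of finite unions of basis sets. So the map is an equivalence on these three sets, and hence on $O$. ∎

**Theorem 4.4** (Concordance descends). *For every sheaf $F$ over $\mathcal B$, the presheaf $\mathrm{Conc}F$ is a sheaf.*

*Proof.* By Lemma 4.2 and Prop. 3.4, the restriction $\Phi$ of $\mathrm{Conc}F$ to the open subsets of any $|\mathcal X|$ is excisive. Given an open cover $\{U_i\}$, so is
$$\Phi'(O):=\lim_{[n]\in\Delta}\ \prod\Phi(O\cap U_{i_0}\cap\dots\cap U_{i_n}).$$
The map $\Phi(O)\to\Phi'(O)$ is an equivalence whenever $O$ lies in some $U_i$, since the induced cover then splits. Such $O$ form a basis closed under intersections. Apply Lemma 4.3. ∎

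### 4.2 The proper Oka principle

Call $\tau:\mathcal X\to\mathcal B$ *locally flat* if $\mathcal X$ is covered by open substacks $V/\!\!/K$ on which $\tau$ factors through the projection $V/\!\!/K\to\mathbf BK$.

**Proposition 4.5** (Reduction to point singularities). *Let $F\to F'$ be a map of sheaves over $\mathcal B$, with $F'$ homotopy invariant, and let $c:\mathrm{Conc}F\to F'$ be the induced map. Let $\tau:\mathcal X\to\mathcal B$ be locally flat. Suppose $c$ is an equivalence at every $\mathbf BL\to\mathcal B$ with $L$ an isotropy group of $\mathcal X$. Then $c$ is an equivalence at $\mathcal X$.*

*Proof.* Both presheaves are excisive on $|\mathcal X|$. Work first in one $V/\!\!/K$ on which $\tau$ factors through $\mathbf BK$. Call a non-empty convex open set $Q\subset V$ *adapted* if each translate $gQ$ equals $Q$ or is disjoint from it.

The stabilizer $L$ of an adapted set $Q$ fixes a point of $Q$, by averaging, and is the isotropy group of that point. The open substack defined by $Q$ is $Q/\!\!/L$, and $\tau$ factors there through $\mathbf BL$. Linear contraction makes $Q/\!\!/L\to\mathbf BL$ a smooth homotopy equivalence over $\mathbf BL$, hence over $\mathcal B$. So $c$ is an equivalence at $Q/\!\!/L$.

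Small balls for an invariant inner product are adapted. If $Q,Q'$ are adapted, so are the non-empty sets $Q\cap gQ'$. Their images in $V/K$ are pairwise equal or disjoint, and cover the intersection of the images of $Q$ and $Q'$. Thus the finite disjoint unions of images of adapted sets form a basis closed under intersections. By Lemma 4.3, $c$ is an equivalence on all open substacks of $V/\!\!/K$.

Finally, the open sets contained in some such $V/\!\!/K$ form a basis of $|\mathcal X|$ closed under intersections. Apply Lemma 4.3 again. ∎

**Theorem 4.6** (Proper Oka principle). *Let $\mathcal X$ be an orbifold.*

**(i)** *For every $\mathcal A\in\mathbf H^\prec$, the natural map $\int\mathbf{Maps}({\prec}\mathcal X,\mathcal A)\to\mathbf{Maps}({\prec}\mathcal X,\int\mathcal A)$ is an equivalence.*

**(ii)** *For every $A\in\mathbf H$, there is a natural equivalence $\mathrm{Shp}\,\mathbf{Maps}(\mathcal X,A)\simeq\mathrm{PSh}(\mathrm{Sing})(\Pi\mathcal X,\Pi A)$.*

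*Proof.* Take $\mathcal B=*$ and
$$F(\mathcal Y):=\mathbf H^\prec({\prec}\mathcal Y,\mathcal A),\qquad F'(\mathcal Y):=\mathbf H^\prec({\prec}\mathcal Y,{\textstyle\int}\mathcal A).$$
These are sheaves by Lemma 2.2. The second depends only on $\Pi\mathcal Y$, so it is homotopy invariant. By (4), $c$ at $\mathbf BL$ is the identity of $\mathrm{Shp}\,\mathcal A(L)$. So $c$ is an equivalence on all orbifolds, by Prop. 4.5.

The $K$-component of the map in (i) is $c$ at $\mathcal X\times\mathbf BK$, which proves (i). For (ii), take $\mathcal A={\prec}A$ and $K=1$, and use that ${\prec}$ is fully faithful. ∎

**Remark 4.7** (Range of validity).

**(i)** Section 4.1 uses only smooth partitions of unity and a locally compact, second countable, Hausdorff coarse space. So Theorem 4.4 holds, with the same proof, for second countable separated differentiable stacks, whose isotropy groups are compact Lie groups. Shape is computed by the extended simplices $\Delta^n_{\rm alg}$ [BBP24]. Hence the homotopy localization of *sheaves* in [CCL24] is $\mathrm{colim}_n\,F(\mathcal X\times\Delta^n_{\rm alg})$, with no sheafification or iteration.

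**(ii)** Theorem 4.6 fails for general étale stacks. For $\mathcal X=\mathbf B\mathbb Z$ and $A$ the manifold $S^1$, the left side of (ii) is the circle, while the right side is its free loop space.

## 5 Orbifold cohomology

### 5.1 Twisted cohomology of curved orbifolds

**Rigid structure groups.**

**Definition 5.1** (Rigidity). Let $K$ be a finite group. An ∞-group $G$ in $\mathbf H$ is *$K$-rigid* if, for every finite-dimensional orthogonal $K$-representation $V$, every map $V/\!\!/K\to\mathbf BG$ factors through the projection to $\mathbf BK$ on some ball about $0$. It is *rigid* if it is $K$-rigid for all finite $K$.

If $G$ is $K$-rigid for all isotropy groups $K$ of $\mathcal X$, then every $\tau:\mathcal X\to\mathbf BG$ is locally flat. Every $G$ is $1$-rigid, since $*\to\mathbf BG$ is an effective epimorphism. Finite products of $K$-rigid groups are $K$-rigid.

**Proposition 5.2** (Examples of rigid groups). *The following are rigid:*

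**(i)** *discrete ∞-groups;*

**(ii)** *finite-dimensional Lie groups and regular Fréchet Lie groups, such as loop groups and diffeomorphism groups of closed manifolds;*

**(iii)** *any $G'$ for which $\mathbf BG'$ is the fiber of a map $\mathbf BG\to\mathbf B^{m+1}U(1)$, with $G$ rigid and $m\ge1$.*

*In particular, all $\mathbf B^mU(1)$ and the smooth String and Fivebrane groups of [FSS12] are rigid.*

*Proof.* Write $q:V/\!\!/K\to\mathbf BK$ for the projection and $i$ for the zero section.

**(i)** Here $\mathbf BG$ is discrete and $q$ is a shape equivalence.

**(ii)** A map $V/\!\!/K\to\mathbf BG$ is a $K$-equivariant principal bundle $P\to V$. Average a connection form over $K$. Parallel transport exists and depends smoothly on the path [KM97, §39]. Transport along rays is an equivariant isomorphism $V\times P_0\cong P$.

**(iii)** Cohomology of $V/\!\!/K$ with coefficients in the sheaf of smooth real functions is $H^*(K;C^\infty(V))$, which vanishes in positive degrees. So the exponential sequence gives
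$$H^m(V/\!\!/K;U(1))\cong H^{m+1}(K;\mathbb Z),$$
and $q^*$ is bijective on $H^m(-;U(1))$.

Now take $\tau':V/\!\!/K\to\mathbf BG'$. After shrinking to a ball, its image in $\mathbf BG$ is $\varphi q$ for some $\varphi$, and $\tau'i$ lifts $\varphi$. The classes of lifts of $\varphi$ and of $\varphi q$ are torsors under $H^m(\mathbf BK;U(1))$ and $H^m(V/\!\!/K;U(1))$ respectively. Hence $q^*$ is a bijection between them, and $\tau'$ factors through $q$. ∎

The next lemma is a case of the principle that shape preserves fibers over objects with discrete 0-truncation (cf. [My19]).

**Lemma 5.3** (Fibers of the coefficient bundle). *If $G$ is $K$-rigid, then the fiber of $\Pi(A/\!\!/G)(K)\to\Pi(\mathbf BG)(K)$ over $\varphi:\mathbf BK\to\mathbf BG$ is $\mathrm{Shp}(A^\varphi)$.*

*Proof.* Put $M:=\mathbf{Maps}(\mathbf BK,\mathbf BG)$. For each equivalence class of points $\varphi$, let $M_\varphi\subset M$ be the image of $\varphi:*\to M$. Rigidity for trivial representations says that every plot of $M$ is locally constant. So the $M_\varphi$ cover $M$. They are disjoint, because the fiber product of two inequivalent points has no points.

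Hence $M\simeq\bigsqcup M_\varphi$. Each $M_\varphi$ is pointed and connected, so it is the delooping of an ∞-group $Z_\varphi$. Therefore
$$\mathbf{Maps}(\mathbf BK,A/\!\!/G)\simeq\bigsqcup A^\varphi/\!\!/Z_\varphi,$$
and the claim follows from (S1) and (S2). ∎

**The comparison map.** Over $\mathcal B=\mathbf BG$, applying $\Pi$ gives a map of sheaves
$$F(\mathcal Y,\tau):=\mathbf H_{/\mathbf BG}(\mathcal Y,A/\!\!/G)\longrightarrow F'(\mathcal Y,\tau):=\mathcal H^\tau(\mathcal Y;A).$$
Here $F'$ is a sheaf by Lemma 2.2, and it is homotopy invariant. So we obtain
$$c:\mathrm{Shp}\,\mathbf{Maps}(P,A)^G\longrightarrow\mathcal H^\tau(\mathcal X;A).\tag{6}$$

**Theorem 5.4** (Twisted proper cohomology of arbitrary orbifolds). *Let $G$ be an ∞-group in $\mathbf H$.*

**(i)** *For every orbifold $\mathcal X$, twist $\tau$ and $G$-action $A$,*
$$\mathcal H^\tau(\mathcal X;A)\simeq\mathrm{fib}_\tau\big(\mathrm{Shp}\,\mathbf{Maps}(\mathcal X,A/\!\!/G)\to\mathrm{Shp}\,\mathbf{Maps}(\mathcal X,\mathbf BG)\big).$$

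**(ii)** *If $G$ is $K$-rigid for every isotropy group $K$ of $\mathcal X$, then (6) is an equivalence for all $\tau$ and $A$. In particular, $H^\tau(\mathcal X;A)$ is the set of concordance classes of $G$-equivariant maps $P\to A$.*

**(iii)** *Conversely, fix $K$ and let $A$ be the fiber of $\flat\mathbf BG\to\mathbf BG$. If (6) is surjective on $\pi_0$ for this $A$ and all twists on all $V/\!\!/K$, then $G$ is $K$-rigid.*

*Proof.* **(i)** The mapping space in a slice is a fiber of a map of mapping spaces. Apply Theorem 4.6 (ii) to $A/\!\!/G$ and to $\mathbf BG$.

**(ii)** The twist is locally flat. At $\varphi:\mathbf BK\to\mathbf BG$, the Yoneda lemma identifies (6) with the canonical map
$$\mathrm{Shp}(A^\varphi)\longrightarrow\mathrm{fib}_\varphi\big(\Pi(A/\!\!/G)(K)\to\Pi(\mathbf BG)(K)\big).$$
For isotropy groups $K$ this is an equivalence by Lemma 5.3. Apply Prop. 4.5.

**(iii)** Here $A/\!\!/G\simeq\flat\mathbf BG$. Take $\tau:V/\!\!/K\to\mathbf BG$. The zero section $i$ is inverted by $\Pi$, so
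$$\mathcal H^\tau(V/\!\!/K;A)\simeq\mathcal H^{\tau i}(\mathbf BK;A).$$
This space is non-empty, because $\mathbf BK$ is discrete and so $\tau i$ lifts to $\flat\mathbf BG$. By surjectivity, $\mathbf{Maps}(P,A)^G$ has a point. That is, $\tau$ factors through the discrete object $\flat\mathbf BG$. Hence it factors through $\int(V/\!\!/K)\simeq\mathbf BK$. ∎

**Corollary 5.5** (Classical and flat cases).

**(i)** *Let $G$ be a finite-dimensional Lie group and $A$ a topological $G$-space. Suppose $P$ is a manifold, as it is for any $G$-structure on an effective orbifold. Then $H^\tau(\mathcal X;A^c)$ is the set $[P,A]^G$ of equivariant homotopy classes.*

**(ii)** *Let $G$ be rigid and $\mathcal X\in\mathbf H$ any object, for instance an étale ∞-stack. If $\tau$ factors through $\tau_\flat:\mathcal X\to\mathbf B\flat G$, then $\mathcal H^\tau(\mathcal X;A)\simeq\mathcal H^{\tau_\flat}(\mathcal X;A)$ for every $A$.*

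*Proof.* **(i)** Plots of $\mathbf{Maps}(P,A^c)^G$ are continuous equivariant maps $T\times P\to A$. As $P$ is locally compact, these are the continuous maps from $T$ to the equivariant mapping space. Apply (S3) and Theorem 5.4 (ii).

**(ii)** The object $A/\!\!/\flat G$ is the pullback of $A/\!\!/G$ to $\mathbf B\flat G$, so the two have the same fixed loci $A^\varphi$. Apply Lemma 5.3 to $G$ and to $\flat G$. It shows that $\Pi(A/\!\!/\flat G)$ is the pullback of $\Pi(A/\!\!/G)$ along $\Pi\mathbf B\flat G\to\Pi\mathbf BG$. The claim is the universal property of this pullback. ∎

The set $H^{\tau_\flat}$ is by definition the proper $\flat G$-equivariant cohomology of the flat frame bundle. So (ii) is [SS20, Thm. 5.16 (i)] for rigid $G$, without the truncation hypothesis. The proof given there applies to $G$ a description of ${\prec}(A/\!\!/G)$ established for discrete groups. Lemma 5.3 justifies that step for rigid $G$. For general $G$ the statement fails.

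**Example 5.6** (A non-rigid group; cf. [LU14]). Let $\mathcal U$ be the unitary group of $L^2[0,1]$ with the strong topology. Put $K=\mathbb Z_2$ and $G=K\times\mathcal U^c$. Let $G$ act on $\mathbb R$ by the sign of the first factor, and on $A=\mathcal U^c$ by left translation through the second.

Multiplication by $1-2\cdot1_{[0,t]}$ is a strongly continuous family of involutions, equal to $1$ at $t=0$ and to $-1$ at $t=1$. Paired with $\mathrm{id}_K$, it gives a plot of homomorphisms $\varphi_t:K\to G$. The homomorphism $\varphi_1$ defines a flat $G$-structure $\tau$ on $\mathcal X=\mathbb R/\!\!/K$, and $\Pi\mathcal X\simeq\Pi\mathbf BK$.

Since $A^{\varphi_1}=\varnothing$, Lemma 5.3 for $\flat G$ gives $H^{\tau_\flat}(\mathcal X;A)=\varnothing$. But $\varphi_0$ and $\varphi_1$ lie in the same component of $\Pi(\mathbf BG)(K)$, and $A^{\varphi_0}\ne\varnothing$. So $H^\tau(\mathcal X;A)\neq\varnothing$, although $\tau$ is flat and $A$ is 0-truncated.

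**Corollary 5.7** (Classification of principal ∞-bundles). *If $G$ is $K$-rigid for all isotropy groups $K$ of the orbifold $\mathcal X$, then*
$$\pi_0\,\mathbf H(\mathcal X,\mathbf BG)\xrightarrow{\ \cong\ }\pi_0\,\mathbf H^\prec({\prec}\mathcal X,{\textstyle\int}{\prec}\mathbf BG).$$

*Proof.* By Theorem 4.6, the right side is the set of concordance classes of bundles. So it suffices to show that any $\tau:\mathcal X\times\mathbb R\to\mathbf BG$ is equivalent to $\tau_0\circ\mathrm{pr}$, where $\tau_0$ is the restriction to $\mathcal X\times\{0\}$.

Use the twist $\sigma=(\tau,\tau_0\circ\mathrm{pr})$ for the group $G\times G$, and the action $A$ whose quotient is the diagonal $\mathbf BG\to\mathbf BG\times\mathbf BG$. Geometric cocycles are then equivalences $\tau\simeq\tau_0\circ\mathrm{pr}$. One exists over $\mathcal X\times\{0\}$. Since $\Pi$ inverts the inclusion of this slice, $\mathcal H^\sigma(\mathcal X\times\mathbb R;A)$ is non-empty. By Theorem 5.4 (ii), a geometric cocycle exists over all of $\mathcal X\times\mathbb R$. ∎

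### 5.2 J-twisted orbifold Cohomotopy

Let $\mathcal X$ be a compact orbifold with $\mathrm{GL}(p)$-structure $\tau$, that is, with $T\mathcal X\cong E\oplus\mathbb R^k$ for a vector bundle $E$ of rank $p$. Put $W=\mathbb R^p$. The *Tate sphere* is the quotient $\mathbf S^W:=W/(W\setminus0)$ in $\mathbf H$, and *J-twisted Cohomotopy* is $\pi^\tau(\mathcal X):=H^\tau(\mathcal X;\mathbf S^W)$ [SS20, Def. 5.28, Ex. 5.29]. We write $S^W$ and $S^E$ for the (fiberwise) one-point compactifications.

**Lemma 5.8** (Cohomotopy cocycles as sections). *$\mathcal H^\tau(\mathcal X;\mathbf S^W)$ is the weak homotopy type of the space of continuous sections of $S^E$ over $\mathcal X$.*

*Proof.* The open cover $S^W=W\cup(S^W\setminus0)$ identifies $W^c/(W\setminus0)^c$ with $(S^W)^c/(S^W\setminus0)^c$. This gives $\mathrm{GL}(p)$-equivariant maps
$$\mathbf S^W\longrightarrow W^c/(W\setminus0)^c\longleftarrow(S^W)^c.\tag{7}$$
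Both are shape equivalences, by (S1), (S3) and the contractibility of $S^W\setminus0$.

A germ at $t$ of a plot of either quotient is the base point or a germ $f$ of a map to $W$ with $f(t)=0$. So for a finite group $K$ acting linearly, the $K$-fixed loci of (7) form the same diagram for $W^K$. By Lemma 5.3, both maps become equivalences under $\Pi(-/\!\!/\mathrm{GL}(p))$. Now apply Theorem 5.4 (ii) to $(S^W)^c$, and use (S3). ∎

**Definition 5.9** (Strata). A *stratum* $S\subset|\mathcal X|$ is a connected component of the locus where the isotropy group has a given order. Near the origin of $V/\!\!/K$ it is $V^K$, so it is a manifold. The isotropy-invariant vectors of $E$ form a vector bundle $E_S$ on $S$, with $TS\cong E_S\oplus\mathbb R^k$.

By compactness there are finitely many strata. Give $E$ a metric and $T\mathcal X$ the product metric. As isotropy acts trivially on $\mathbb R^k$, the normal bundle $N$ of a stratum satisfies
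$$E|_S=E_S\oplus N\quad\text{orthogonally.}\tag{8}$$
Write $\Gamma_0(S;S^{E_S})$ for the space of sections tending to the base point $\infty$ at infinity, with the uniform topology.

**Theorem 5.10** (Unstable splitting over the strata). *There is an equivalence*
$$\mathcal H^\tau(\mathcal X;\mathbf S^W)\;\simeq\;\prod_S\Gamma_0(S;S^{E_S}).$$

*Proof.* For locally closed $Y\subset|\mathcal X|$, let $\Gamma_0(Y)$ be the space of continuous sections $s$ of $S^E$ over the corresponding substack for which all sets $\{|s|\le R\}$ with $R<\infty$ are compact. Give it the uniform topology for the round metric on the fibers. Sections are locally equivariant maps, so they take isotropy-fixed values. Thus $\Gamma_0(S)=\Gamma_0(S;S^{E_S})$, while $\Gamma_0(|\mathcal X|)$ is the space in Lemma 5.8.

Let $O$ be the open set where the isotropy has order at most $m$. Let $Z\subset O$ be the closed subset where it has order $m$, a finite topological sum of strata. By induction on $m$, it suffices to show
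$$\Gamma_0(O)\simeq\Gamma_0(Z)\times\Gamma_0(O\setminus Z).\tag{9}$$

Use the exponential map to embed the normal bundle $\pi:N\to Z$ as a tubular neighborhood. Rescale the embedding so that the disc bundle of radius $2$ is closed in $O$. Identify $E|_N$ isometrically with $\pi^*(E|_Z)$ by radial parallel transport. Let $D$ be the unit disc bundle and $M:=O\setminus\{|v|<1\}$. Then
$$\Gamma_0(O)=\Gamma_0(D)\times_{\Gamma_0(\partial D)}\Gamma_0(M).$$
We observe:

**(a)** The closed collar $\{1\le|v|\le2\}$ gives a proper retraction of $M\times[0,1]$ onto $M\times0\cup\partial D\times[0,1]$, covered by isometries of $E$. So $\Gamma_0(M)\to\Gamma_0(\partial D)$ is a Hurewicz fibration. Its fiber over the constant section $\infty$ is $\Gamma_0(O\setminus D)$. Radial stretching identifies this with $\Gamma_0(O\setminus Z)$.

**(b)** The map $\pi^*:\Gamma_0(Z)\to\Gamma_0(D)$ is a homotopy equivalence, by radial contraction.

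**(c)** The composite $\Gamma_0(Z)\to\Gamma_0(D)\to\Gamma_0(\partial D)$ is null-homotopic. Indeed, (8) lets us define
$$s_t(v):=s(\pi v)+tv\qquad(v\in\partial D,\ t\in[0,\infty]).$$
This is equivariant, and $|s_t(v)|^2=|s(\pi v)|^2+t^2$. So $s_t\in\Gamma_0(\partial D)$, and $s_t$ tends to $\infty$ uniformly in $s$ and $v$ as $t\to\infty$.

Therefore $\Gamma_0(O)\to\Gamma_0(D)$ is the pullback of a fibration along a null-homotopic map. It is fiber homotopy trivial, which gives (9). ∎

**Corollary 5.11** (Orbifold Pontryagin and Hopf theorems).

**(i)** *$\pi^\tau(\mathcal X)$ is the product, over the strata $S$, of the sets of cobordism classes of closed $k$-dimensional submanifolds of $S$ whose normal bundle is identified with the restriction of $E_S$.*

**(ii)** *For $E=T\mathcal X$, formula (3) holds.*

*Proof.* Collapsing $\{|e|\ge1\}$ to $\infty$ in each fiber identifies $\pi_0\Gamma_0(S;S^{E_S})$ with compactly supported homotopy classes of compactly supported sections. For a manifold $S$, taking transverse zero sets identifies these with the stated cobordism classes; this is the twisted Pontryagin theorem (see [Cr03]). This proves (i).

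For (ii), let $d=\dim S$. If $d\ge1$, obstruction theory and Poincaré duality identify the classes with $H^d_c(S;\mathbb Z^{\rm or})\cong H_0(S;\mathbb Z)\cong\mathbb Z$. If $d=0$, the section space is $S^0$. ∎

**Example 5.12** (Curved singular orbifolds). Take $E=T\mathcal X$. A closed connected surface with $m$ cone points has $\pi^\tau\cong\mathbb Z\times\{0,1\}^m$; this includes the teardrop. A weighted projective space $\mathbb{CP}(w_0,\dots,w_n)$ with $n\ge1$ and pairwise coprime weights $w_i>1$ has $\pi^\tau\cong\mathbb Z\times\{0,1\}^{n+1}$.
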